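# The Range of the Free Energy for a Model of the Circle Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of the mode locked intervals of a circle map depends on how the rational winding numbers are divided into levels. For the model in which the interval at $P/Q$ has width proportional to $Q^{-\delta}$, we determine every free energy that can occur. For arbitrary partitions only the elementary thermodynamic constraints are needed. For binary trees, of which the Farey tree is one, there is exactly one further constraint: the generalized dimensions must satisfy $D_q\ge 1/\delta+qD_\infty/(q-1)$ for $q<0$. Hence $D_{-\infty}-D_\infty\ge1/\delta$ for every tree, and this bound is attained. For real critical circle maps we prove the same inequality with $\delta=3$ and realize an infinite dimensional family of free energies.

## 1. Introduction

Jensen, Bak and Bohr [1] found numerically that the mode locked intervals of a critical circle map fill the parameter axis, apart from a set of dimension about $0.87$. Świątek [2] proved that this set has measure zero. Graczyk and Świątek [3] proved that its Hausdorff dimension lies in $[1/3,1)$.

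The thermodynamic formalism [4, 5] gives a finer description, but it requires the rationals to be grouped into levels. Artuso, Cvitanović and Kenny [6] studied several groupings. Kenny and Dixon [7] showed in a solvable model that the Farey series and the Farey tree give different free energies. They expected other partitions to give further free energies, and the ambiguity to persist for the real map.

The Farey tree case is now well understood. Its free energy is that of the Farey spin chains [8]. Kesseböhmer and Stratmann [9] proved that it is differentiable, analytic below the Hausdorff dimension, and zero above it. These results concern a single partition.

Prescribed free energies have been constructed when one is free to choose a measure [10] or a potential [11, 12], and we borrow the use of supporting lines from that work. Our problem differs because the widths are fixed and each must be used exactly once. In a tree their order is fixed as well.

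In this paper we find all free energies of the model, first for arbitrary partitions (Theorem 1) and then for binary trees (Theorem 2, the main result). We then prove that the ambiguity persists for real critical circle maps (Theorem 3).

## 2. Model for Interval Widths

Let $\mathcal Q$ be the set of rationals in $(0,1)$. As in [7], the width at the reduced fraction $P/Q$ is

$$\Delta(P/Q)=AQ^{-\delta},\qquad \delta>2,$$

where the value of $A\in(0,1]$ plays no part. The sum $\sum_{r}\Delta(r)^\beta$ converges exactly when $\beta>\beta_H=2/\delta$. We call $E(r)=-\log\Delta(r)$ the energy of $r$. Logarithms are to base 2, and $c,C$ denote positive constants that may change from line to line.

For a word $w=(a_1,\dots,a_k)$ of positive integers, with length $|w|=k$, put

$$r_w=[0;a_1,\dots,a_{k-1},a_k+1],\qquad E(w)=E(r_w).$$

This is a bijection from the nonempty words to $\mathcal Q$. The *cylinder* $I(w)$ is the open interval with ends $[0;a_1,\dots,a_k]$ and $r_w$. We set $I(\emptyset)=(0,1)$ and $E(\emptyset)=0$.

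The cylinder $I(w)$ consists of the cylinders $I(wa)$, arranged monotonically in $a$, and the points $r_{wa}$, which separate $I(wa)$ from $I(w,a+1)$. Thus $r_u\in I(w)$ exactly when $w$ is a proper prefix of $u$. We write $w2_k$ for $w$ followed by $k$ twos.

The standard continued fraction identities give

$$|I(w)|\asymp2^{-\beta_HE(w)},\qquad \frac{|I(wa)|}{|I(w)|}=\frac{1+y}{(a+y)(a+1+y)},\quad y=y(w)\in[0,1].\tag{1}$$

The last ratio is comparable to $a^{-2}$ and is at most $1/2$. In particular $E(wa)=E(w)+\delta\log a+O(1)$.

Put $M_i=8i^2$, and call a word or an irrational *tame* if $a_i\le M_i$ for all $i$. By (1), the digits $a_i>M_i$ take up a proportion at most $2/M_i$ of each cylinder of length $i-1$. Since $\sum2/M_i<1/2$,

$$\text{at least half of }I(w)\text{, by length, has }a_i\le M_i\text{ for all }i>|w|.\tag{2}$$

## 3. Thermodynamic Formalism

A *partition* is a division of $\mathcal Q$ into finite levels $L_0,L_1,\dots$ such that $n^{-1}\log|L_n|$ has a finite positive limit. Following [5, 7], its free energy is

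$$F(\beta)=-\lim_{n\to\infty}\frac{\log Z_n(\beta)}{\log|L_n|},\qquad Z_n(\beta)=\sum_{r\in L_n}\Delta(r)^\beta,$$

provided the limit exists and is finite for all real $\beta$. The generalized dimensions are given by $q=-F(\beta)$ and $D_q=\beta/(1+F(\beta))$. Their limits as $\beta\to-\infty$ and $\beta\to+\infty$ are $D_\infty$ and $D_{-\infty}$ respectively.

### 3.1 Free Energy for an Arbitrary Partition

Call $F:\mathbb R\to\mathbb R$ *admissible* if it is concave and

$$F(0)=-1,\qquad F(\beta_H)=0,\qquad F(\lambda\beta)\ge\lambda F(\beta)\quad(\lambda\ge1,\ \beta\in\mathbb R).\tag{3}$$

**Theorem 1.** *A function is the free energy of a partition if and only if it is admissible.*

*Proof of necessity.* Concavity follows from the convexity of $\log Z_n$, and $F(0)=-1$ is immediate. The last condition follows from $Z_n(\lambda\beta)\le Z_n(\beta)^\lambda$.

For $\beta>\beta_H$ the $Z_n(\beta)$ are bounded, so $F(\beta)\ge0$. For $\beta<\beta_H$ their sum diverges, so $F(\beta)\le0$. Continuity gives $F(\beta_H)=0$. ∎

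Now let $F$ be admissible. By (3), $F(\beta)/\beta$ decreases to $1/D_\infty$ as $\beta\to-\infty$. Together with concavity this gives $0<D_\infty\le\beta_H$ and

$$F(\beta)\le\beta/D_\infty\quad(\beta\le0),\qquad F(\beta)\le\beta/\beta_H-1\quad(\beta\notin(0,\beta_H)).\tag{4}$$

**Lemma 1.** *We can write $F(\beta)=\inf_{j\ge1}(s_j\beta-h_j)$, where $h_1=1$, $0<s_j\le1/D_\infty$ and $0\le h_j\le\min(1,\beta_Hs_j)$.*

*Proof.* Let $s\beta-h$ support $F$ at $\beta_0$. Then $\lambda s\beta_0-h\ge F(\lambda\beta_0)\ge\lambda(s\beta_0-h)$ for $\lambda>1$, so $h\ge0$. Comparison with $F$ at $0$, at $\beta_H$ and at $-\infty$ gives $h\le1$, $h\le\beta_Hs$ and $s\le1/D_\infty$. In particular $s\ge0$, so $F$ is nondecreasing.

Take a supporting line at each rational $\beta_0$, starting with $\beta_0=0$. Their infimum is $F$. If the zero line occurs, replace it by the lines $(s_1\beta-1)/i$, $i\ge2$. ∎

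**Lemma 2.** *If the integers $n_j\ge j$ are large enough, there are disjoint sets $R_{j,n}\subset\mathcal Q$, for $n\ge n_j$, whose words are tame and end in 1, and such that, uniformly in $j$,*

$$\log|R_{j,n}|=h_jn+O(\log n),\qquad E(r)=s_jn+O(\log n)\quad(r\in R_{j,n}).$$

*Proof.* Let $X$ be a large integer. For each tame irrational take the first prefix $v$ with $E(v)>X$. By (1), $|v|=O(X)$, and so $E(v)=X+O(\log X)$. By (1) and (2) there are at least $c2^{\beta_HX}$ such words. Append the digit 1 to each, and call the resulting set of rationals $T_X$.

Put $X_{j,n}=\lfloor s_jn\rfloor$. Take $n_j$ so large that $X_{j,n}\ge X_0+j+1/s_j$ for $n\ge n_j$. In order of increasing $X=X_{j,n}$, choose $R_{j,n}$ to consist of $\lceil2^{h_jn}X^{-4}\rceil$ unused members of $T_X$.

Only $O(X^3)$ pairs $(j,n)$ have $X_{j,n}\le X$. Since $h_j\le\beta_Hs_j$, each of them uses $O(2^{\beta_HX}X^{-4})$ rationals. For large $X_0$, therefore, $T_X$ is never exhausted. ∎

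*Proof of sufficiency in Theorem 1.* Let $s_0\ge0$ be the slope of a supporting line at $\beta_H$. Put $\ell_1(r)=\lceil E(r)/s_0\rceil$ if $s_0>0$, and $\ell_1(r)=\lceil E(r)^2\rceil$ if $s_0=0$. Then $\ell=\ell_1$ satisfies

$$\sum_r\Delta(r)^\beta\,2^{p\ell(r)}<\infty\qquad\text{for all }p<F(\beta).\tag{5}$$

Indeed, in the first case $\beta-p/s_0>\beta_H$, and in the second $p<0$. For any $\ell$ satisfying (5), the rationals with $\ell(r)=n$ have $\sum\Delta(r)^\beta\le2^{-nF(\beta)+o(n)}$.

Put each $R_{j,n}$ in level $n$, and every other $r$ in level $\ell_1(r)$. By Lemmas 1 and 2, the sets $R_{j,n}$ together contribute $2^{-nF(\beta)+o(n)}$ to $Z_n(\beta)$. Hence $Z_n(\beta)=2^{-nF(\beta)+o(n)}$, and $\beta=0$ gives $|L_n|=2^{n+o(n)}$. ∎

### 3.2 Free Energy for a Tree Partition

A partition is a *tree* if $L_n$ has exactly one point in each of the $2^n$ open intervals into which $L_0\cup\dots\cup L_{n-1}$ cuts $(0,1)$. We call these the *intervals of level $n$*. The Farey tree selects the mediant in each of them. In general, trees correspond to the order preserving bijections from $\mathcal Q$ to the dyadic rationals in $(0,1)$.

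**Theorem 2.** *A function $F$ is the free energy of a tree if and only if it is admissible and*

$$(1+\delta D_\infty)\,F(\beta)\le\delta\beta-1\qquad\text{whenever }F(\beta)>0.\tag{6}$$

The necessity of (6) comes from the following property, which holds in the model with $e=0$ and $e_k=1/(k+1)$.

**(C)** There are a rational $e\in[0,1]$ and a strictly monotone sequence $e_k\to e$ in $\mathcal Q$ such that $\Delta(e_k)\ge ck^{-\delta}$, while $\Delta(r)\le Ck^{-\delta}$ for all $r$ strictly between $e$ and $e_k$.

*Proof of necessity.* For large $n$, there is an interval of level $n$ that ends at $e$ and lies on the side of the $e_k$. Let $u_n$ be its point of $L_n$.

Fix $s>1/D_\infty$. Taking $\beta$ very negative in $2^{-\beta E(u_n)}\le Z_n(\beta)$ shows that $E(u_n)\le sn$ for large $n$. Given a large $K$, we can thus choose $n=(\delta/s)\log K+O(1)$ such that $\Delta(u_n)>CK^{-\delta}$.

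By (C), the points $e_{K+1},\dots,e_{2K}$ then lie between $e$ and $u_n$. That interval has level $n+1$, so it contains $2^{N-n}-1$ rationals of level at most $N$. With $N=n+\lfloor\log K\rfloor-1$, at least $K/2$ of our points therefore have level greater than $N$. For $0<p<F(\beta)$ it follows that

$$cK^{1-\delta\beta}\le\sum_{i>N}Z_i(\beta)\le C2^{-pN}\le CK^{-p(1+\delta/s)}.$$

Hence $p(1+\delta/s)\le\delta\beta-1$. Let $p\to F(\beta)$ and $s\to1/D_\infty$. ∎

### 3.3 Construction of Trees

We shall bisect intervals with respect to a measure, as in the construction of nearly optimal search trees [13]. We must also place prescribed rationals at prescribed levels without losing the balance of the tree. This subsection makes no use of the widths.

Let $\mu$ be a probability measure on the irrationals of $(0,1)$. Assume that for some $c_0>0$ and all words $v$,

$$\begin{aligned}
\mu(I(va))&\ge c_0\,\mu(I(v))&&(a\le3),\\
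\mu(I(va))&\ge c_0\,\mu(I(vb))&&(a\le2b),\\
\textstyle\sum_{b\ge a}\mu(I(vb))&\le\mu(I(v))/(c_0a)&&(a\ge1).
\end{aligned}\tag{7}$$

Then $0<\mu(I(w))\le(1-c_0)^{|w|}$. Constants in this subsection depend only on $c_0$.

Put $m(r_w)=-\log\mu(I(w))$, and let $\operatorname{dist}(r,r')$ be the measure of the interval between $r$ and $r'$. The two cylinders that meet at $r_{va}$ contain only rationals with longer words. Hence, for $r'\ne r$,

$$\operatorname{dist}(r,r')\ge c_02^{-m(r)}\quad\text{if }r'\in\{0,1\}\text{ or the word of }r'\text{ is no longer than that of }r.\tag{8}$$

A *block* is the open interval spanned by the cylinders $I(vb)$ with $a\le b\le a'$, where $2^i\le a\le a'<2^{i+1}$ for some $i\ge0$. Its *type* is $(v,i)$. Its *middle word* is $vb$ with $b=\lfloor(a+a')/2\rfloor$.

**Lemma 3.** *(i) Every open interval $J\subset(0,1)$ with $0<\mu(J)<1$ contains a block $B$ with $\mu(B)\ge c\mu(J)/(1-\log\mu(J))^2$.*

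*(ii) Let $w$ be the middle word of a block $B$, and let $z=r_{w2_k}$ with $k\ge1$. Then every $r\in\mathcal Q$ other than $z$ satisfies*

$$\operatorname{dist}(z,r)\ge c\min\{\mu(B),2^{-m(r)}\}.$$

*Proof.* (i) Each irrational of $J$ lies in a maximal cylinder $I(vb)\subset J$. Then $I(v)$ contains an end of $J$, so at most two words $v$ of each length occur.

Take $k=\lceil C(1-\log\mu(J))\rceil$ with $C$ large. The maximal cylinders with $|v|\ge k$ have total measure at most $2(1-c_0)^k\le\mu(J)/4$. Those with $|v|<k$ and $b\ge2^k$ have total measure at most $2k2^{-k}/c_0\le\mu(J)/4$. The rest form at most $2k^2$ blocks, and one of these has measure at least $\mu(J)/4k^2$.

(ii) Let $y$ be a proper prefix of $w2_k$ with $|y|\ge|w|$. Then $z$ lies in the closure of $I(y2)$, which is flanked by $I(y1)$ and $I(y3)$. So $z$ is at distance at least $c_0\mu(I(y))$ from the complement of $I(y)$.

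The cylinders of $B$ have comparable measures, and $I(w)$ is the middle one. Hence $z$ is at distance at least $c\mu(B)$ from the complement of $B$. This settles the case $r\notin B$.

Let $r=r_u\in B$. If $|u|\ge|w2_k|$, apply (8). Otherwise let $y$ be the shortest prefix of $w2_k$ with $|y|\ge|w|$ and $r\notin I(y)$. Since $|y|\le|u|$, this prefix is proper, so $\operatorname{dist}(z,r)\ge c_0\mu(I(y))$.

If $y=w$, then $I(u)$ lies in one of the cylinders of $B$. If not, then $y=y'2$ and $I(u)\subset I(y')$. In both cases (7) gives $\mu(I(y))\ge c_0\mu(I(u))$. ∎

Suppose now that each rational has an integer *deadline*

$$\ell(r)\ge\ell_2(r):=\lceil m(r)+m(r)^{3/4}\rceil+n_0,\tag{9}$$

where $n_0$ is large. We select one point in each interval $I$ of level $n=0,1,\dots$ as follows.

- If $I$ contains a rational with deadline $n$, call $I$ *due* and select that rational.
- Otherwise call $I$ *free*. Let $J$ be the subinterval of measure $\mu(I)/(n+2)^2$ that leaves equal measures of $I$ on its two sides. Take a block $B_I\subset J$ from Lemma 3(i), with middle word $w_I$. Select $r_{w_I2_k}$ for any $k\ge1$.

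**Lemma 4.** *For $n_0$ large enough, and for all choices of $k$, this defines a tree with the following properties.*

*(i) Each $r$ has level at most $\ell(r)$, with equality if its word ends in 1.*

*(ii) Only $o(2^n)$ intervals of level $n$ are due.*

*(iii) $\mu(B_I)\ge2^{-n-o(n)}$, uniformly over the free intervals of level $n$.*

*Proof.* If $\ell(r)\le N$, then $m(r)\le N-\frac12N^{3/4}$. By (8), for $N\ge n_0$,

$$\text{distinct points of }\{0,1\}\cup\{r:\ell(r)\le N\}\text{ are at distance at least }c_02^{-N+N^{3/4}/2}.\tag{10}$$

This gives (ii).

*Upper bound on the measures.* Let $\kappa(I)$ be the number of due intervals strictly containing $I$. We claim that a due interval of level $n$ contains only one rational with deadline at most $n+\sqrt n$.

Suppose this holds at all earlier levels. Then the square roots of successive due levels along a branch differ by more than $1/3$. So $\kappa(I)\le3\sqrt n$ for every $I$ of level $n$.

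A free step at level $i$ multiplies the measure by a factor between $\frac12(1-(i+2)^{-2})$ and $\frac12(1+(i+2)^{-2})$. Therefore $\mu(I)\le2^{1+3\sqrt n-n}$. Due levels are at least $n_0$. For $n\ge n_0$ this bound is less than the distance in (10) with $N=n+\sqrt n$, which proves the claim.

So the selection rule is well defined, and a rational not selected earlier is selected at its deadline. Free intervals select only words ending in 2. This proves (i).

*Lower bound on the measures.* Put $\Pi_n=\prod_{i<n}(1-(i+2)^{-2})\ge\frac12$. We show by induction on the level $n$ that

$$\mu(I)\ge2^{-n}\,\Pi_n\,(n+2)^{-5\kappa(I)}.\tag{11}$$

Since $\kappa(I)=0$ for $n\le n_0$ and $\kappa(I)\le3\sqrt n$ always, (11) implies $\mu(I)\ge2^{-2n-1}$ when $n_0$ is large. For free $I$, Lemma 3(i) then gives

$$\mu(B_I)\ge c\,(n+2)^{-4}\mu(I),\tag{12}$$

with $c$ independent of $n_0$.

A free step preserves (11). Suppose instead that $I$ is due and selects $r$. A child $I^*$ of $I$ has ends $r$ and $e$, where $e$ is an end of $I$. If $e$ is $0$ or $1$, or was selected in a due interval, then (10) gives $\mu(I^*)\ge2^{-n}$.

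Otherwise $e$ was selected in a free interval $I'\supset I$. Lemma 3(ii), with (11) and (12) for $I'$, gives

$$\mu(I^*)\ge c\min\{\mu(B_{I'}),2^{-n}\}\ge c\,2^{-n}\,\Pi_n\,(n+2)^{-4-5\kappa(I)}.$$

As $\kappa(I^*)=\kappa(I)+1$ and $n\ge n_0$, (11) holds for $I^*$ in either case. Finally, (11) and (12) give (iii). ∎

### 3.4 Trees with a Prescribed Free Energy

*Proof of sufficiency in Theorem 2.* Let $F$ be admissible and satisfy (6). Put $\gamma=\max(1,\delta D_\infty)$. Then

$$(1+\gamma)F(\beta)\le\delta\beta-1\qquad\text{whenever }F(\beta)>0.\tag{13}$$

When $\gamma=1$ this follows from (4).

*The measure.* Let $\mu$ have Lebesgue density proportional to $\prod_{i\ge1}\min(1,M_i/a_i)^{\gamma-1}$, where the $a_i$ are the continued fraction digits. Let $G(w)$ be the same product taken over the digits of $w$. By (2),

$$\mu(I(w))\asymp G(w)\,|I(w)|.\tag{14}$$

Together with (1), this gives (7).

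*The deadlines.* For those $j$ with $s_j<1/\beta_H$, give the members of $R_{j,n}$ the deadline $n$. They are tame, so $m(r)=\beta_Hs_jn+O(\log n)$, and (9) holds if $n_j$ is large enough. By Lemma 4(i) they will have level exactly $n$.

Give every other rational the deadline $\ell=\max(\ell_1,\ell_2)$. We check (5) for this $\ell$. For $p\le0$ it follows from (5) for $\ell_1$. Since $\ell_2=(1+o(1))m$, it remains to show that

$$\sum_w\Delta(r_w)^\beta\mu(I(w))^{-p}<\infty\qquad(0<p<F(\beta)).$$

The terms are comparable to $T(w)=|I(w)|^\sigma G(w)^{-p}$, where $\sigma=\beta/\beta_H-p$. By (4), $\sigma>1$. By (1),

$$\sum_a\frac{T(va)}{T(v)}\le2^{1-\sigma}+C\sum_{a>M_{|v|+1}}a^{-\delta\beta+(1+\gamma)p}.$$

The last series converges by (13), and it tends to zero as $|v|\to\infty$. So $\sum_{|w|=k}T(w)$ is finite and decays geometrically in $k$, as required.

The due intervals therefore contribute at most $2^{-nF(\beta)+o(n)}$ to $Z_n(\beta)$. For each $j$ with $s_j<1/\beta_H$, they contribute at least $2^{-n(s_j\beta-h_j)-o(n)}$.

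*The energies available in free intervals.* Put $E_I=E(w_I2)$. We claim that, for $t>0$ and $p>\max(1+t/\beta_H,\ \delta t/\gamma)$,

$$\sum_{I\text{ free, of level }n}2^{tE_I}\le2^{pn+o(n)}.\tag{15}$$

By (14), the union of all blocks of type $(v,i)$ has measure at most

$$\mu_{v,i}=C|I(v)|\,M_{|v|+1}^{\gamma-1}\,2^{-\gamma i}.$$

The blocks $B_I$ of level $n$ are disjoint. By Lemma 4(iii), the number of them with type $(v,i)$ is at most $2^{n+o(n)}\mu_{v,i}$. This number is an integer and $p>1$, so it is also at most $(2^{n+o(n)}\mu_{v,i})^p$.

For each of these blocks, $2^{tE_I}\le C|I(v)|^{-t/\beta_H}2^{\delta ti}$. The sum in (15) is thus at most

$$2^{pn+o(n)}\sum_v|I(v)|^{p-t/\beta_H}M_{|v|+1}^{(\gamma-1)p}\sum_{i\ge0}2^{-(\gamma p-\delta t)i}.$$

Both series converge, because $\sum_{|v|=k}|I(v)|^\sigma\le2^{-k(\sigma-1)}$ for $\sigma>1$. This proves (15).

We draw two consequences. First, (4) and $\gamma\ge\delta D_\infty$ allow any $p>-F(-t)$ in (15). Hence

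$$\sum_I2^{-\beta E_I}\le2^{-nF(\beta)+o(n)}\qquad(\beta<0).\tag{16}$$

Second, for small $t$ we may take $p$ arbitrarily close to $1+t/\beta_H$. For each $\varepsilon>0$, Markov's inequality then shows that only $o(2^n)$ free intervals have $E_I>(1/\beta_H+\varepsilon)n$. By Lemma 4(ii), the $2^{n-1}$ smallest values of $E_I$ are therefore at most $n/\beta_H+o(n)$.

*The selection in free intervals.* For large $n$, take $2^{n-1}$ free intervals with the smallest values of $E_I$. For each $j\le n$ with $s_j\ge1/\beta_H$, give $\lceil2^{h_jn}/4n\rceil$ of them the *target* $X_I=s_jn$. There are enough intervals because $h_j\le1$. Give all other free intervals the target $s_1n$. Since $h_1=1$, Lemma 1 gives

$$\sum_I2^{-\beta X_I}\le Cn\,2^{-nF(\beta)}.\tag{17}$$

In $I$, select $z_I=r_{w_I2_k}$ for the least $k\ge1$ with $E(w_I2_k)\ge X_I$. Appending a 2 changes the energy by $O(1)$, so

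$$X_I\le E(z_I)\le\max(E_I,\,X_I+C).\tag{18}$$

By (16)–(18), the free intervals contribute at most $2^{-nF(\beta)+o(n)}$ to $Z_n(\beta)$. For each $j$ with $s_j\ge1/\beta_H$, they supply at least $2^{h_jn}/4n$ rationals of energy $s_jn+o(n)$.

Thus $Z_n(\beta)\le2^{-nF(\beta)+o(n)}$, while $Z_n(\beta)\ge2^{-n(s_j\beta-h_j)-o(n)}$ for every $j$. By Lemma 1 the free energy exists and equals $F$. ∎

## 4. Comparison of Free Energies for Different Partitions

Substituting $F=-q$ and $\beta=(1-q)D_q$ in (6) gives

$$D_q\ge\frac1\delta+\frac{q}{q-1}\,D_\infty\quad(q<0),\qquad\text{and hence}\qquad D_{-\infty}-D_\infty\ge\frac1\delta.\tag{19}$$

If $F$ is nowhere positive, then $D_{-\infty}=\infty$. So no tree has constant $D_q$. In particular, no tree has the Farey series free energy $\delta\beta/2-1$ found in [7].

The bound (19) is attained. For $1/\delta\le d\le2/\delta$, the function

$$F_d(\beta)=\min\left\{\frac\beta d,\ \frac{\delta\beta}2-1,\ \frac{\delta\beta-1}{1+\delta d}\right\}$$

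is admissible and satisfies (6), with $D_\infty=d$ and $D_{-\infty}=d+1/\delta$.

The tree with $d=2/\delta$ reproduces the Farey series free energy for all $\beta\le4/\delta$. This range cannot be extended. Agreement for $\beta\le0$ forces $D_\infty=2/\delta$, and then (6) gives $F(\beta)<\delta\beta/2-1$ for $\beta>4/\delta$.

Theorem 2 also gives a tree with free energy $\min(\beta/d-1,0)$ for every $d\in(0,\beta_H]$. Thus $\beta_H$ is always a zero of $F$, but it need not be the first zero. Together with the $F_d$, these examples show that $\beta=0$ and $\beta=\beta_H$ are the only points at which all trees agree. Table 1 collects the cases.

| Partition | $F(\beta)$ | $D_\infty$ | $D_{-\infty}$ |
|---|---|---|---|
| Farey series [7] | $\delta\beta/2-1$ | $2/\delta$ | $2/\delta$ |
| Farey tree [9] | analytic below $\beta_H$, zero above | $1/(\delta\log\frac{1+\sqrt5}2)$ | $\infty$ |
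| Trees attaining (19) | $F_d(\beta)$ | $d$ | $d+1/\delta$ |
| Trees with first zero $d$ | $\min(\beta/d-1,0)$ | $d$ | $\infty$ |

*Table 1. Free energies and extreme dimensions in the model.*

## 5. Free Energy for the Critical Circle Map

Let $f_\Omega=f_0+\Omega$. Here $f_0$ is the lift of an analytic circle homeomorphism whose only critical point is $0$, with $f_0(0)=0$. An example is $f_0(x)=x-\sin(2\pi x)/2\pi$. In this section $\Delta(r)$ is the true length of the interval of $\Omega$ on which the winding number is $r$.

**Theorem 3.** *(a) The free energy of a tree, whenever it exists, satisfies (6) and (19) with $\delta=3$.*

*(b) Let $F$ be concave, with $F(0)=-1$ and $F(\lambda\beta)\ge\lambda F(\beta)$ for $\lambda\ge1$. Suppose that, for some $d$, $F$ has slope at least 3 on $(-\infty,d)$ and vanishes on $[d,\infty)$. Then $F$ is the free energy of a tree.*

Each mode locked interval has a *centre*, at which $0$ is periodic. Let $\Lambda(w)$ be the distance between the centres belonging to the two ends of $I(w)$, so that $\Lambda(\emptyset)=1$. We use the following published estimates, whose constants depend only on $f_0$.

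1. *Real bounds* [2]. At a centre, adjacent arcs cut out by the orbit of $0$ have comparable lengths.

2. *Cross-ratio inequality* [2]. For $x_1<x_2<x_3<x_4$ put
$$\mathrm{Cr}=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}.$$
If the arcs $f_\Omega^i(x_1,x_4)$, $0\le i<N$, cover the circle at most twice, then $f_\Omega^N$ multiplies $\mathrm{Cr}$ by at most $C$.

3. *Harmonic scalings* [3, Propositions 2 and 4]. For all $v$ and $a$, $\Lambda(va)\ge ca^{-3}\Lambda(v)$. Also $\Lambda(va)\le Ca^{-3}\Lambda(v)$ if $I(v)$ has sufficiently high degree in the Farey tree, as it does when $v$ is a long string of twos.

4. *Parameter derivative* [3, Proposition 1]. Let $r=P/Q$ have right Farey parent $P_1/Q_1$ and right daughter $r'=(P+P_1)/(Q+Q_1)$. Put
$$g_\Omega=f_\Omega^Q-P,\qquad y_\Omega=f_\Omega^{-Q_1}(P_1),\qquad z_\Omega=g_\Omega^{-1}(y_\Omega).$$
Then $\partial_\Omega g_\Omega(x)\asymp\Gamma$ for one number $\Gamma=\Gamma(r)$, whenever $0\le x\le z_\Omega$ and $\Omega$ lies between the left ends of the mode locked intervals of $r$ and $r'$.

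We first convert the harmonic scalings into bounds on the widths. Estimates of this kind go back to [2], and we include a derivation.

**Lemma 5.** $\ ca^{-3}\Lambda(v)\le\Delta(r_{va})\le\Lambda(va)+\Lambda(v,a+1)$.

*Proof.* The upper bound holds because the mode locked interval of $r_{va}$ lies between the centres of its two neighbours $[0;v,a]$ and $[0;v,a+2]$.

For the lower bound put $u=(v,a+1)$. The ends of $I(u)$ are $r=r_{va}=P/Q$ and its daughter $r'=r_u$. After reflecting the family if necessary, we may assume $r<r'$. All widths are positive, so we may also assume $Q\ge3$.

Let $\Omega_0$ and $\Omega_1$ be the centre and the right end of the mode locked interval of $r$. Let $\Omega_2$ be the left end of that of $r'$.

At $\Omega_0$, let $0<y<y'$ be consecutive points of the lifted critical orbit. Then $y=y_{\Omega_0}$, and $g_{\Omega_0}$ fixes all three points. For $0<x<y$, one iterate sends $(0,x,y,y')$ to a quadruple with cross-ratio at most $C(x/y)^3$. Applying estimate 2 to the remaining $Q-1$ iterates, and using estimate 1, gives $g_{\Omega_0}(x)\le Cy(x/y)^3$. Hence, for a uniform $\varepsilon\in(0,1/2)$,

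$$g_{\Omega_0}(x)\le x/2\qquad(0\le x\le\varepsilon y).$$

Both $y_\Omega$ and $z_\Omega$ decrease with $\Omega$. Put $y^*=y_{\Omega_1}\le y$ and $x=\min(\varepsilon y^*,z_{\Omega_1})$. At the right end of the mode locked interval, $g_{\Omega_1}$ moves no point to the left. Also $g_{\Omega_1}(z_{\Omega_1})=y^*$. For either value of $x$, therefore,

$$g_{\Omega_1}(x)-g_{\Omega_0}(x)\ge\varepsilon y^*/2.$$

Estimate 4 now gives $\Omega_1-\Omega_0\ge cy^*/\Gamma$.

For $\Omega<\Omega_2$ the winding number is less than $r'$, so $g_\Omega(0)<y_\Omega$. Thus $g_{\Omega_2}(0)\le y^*$, and estimate 4 gives $\Omega_2-\Omega_0\le Cy^*/\Gamma$. Finally, $\Omega_2-\Omega_0\ge\Lambda(u2)\ge ca^{-3}\Lambda(v)$ by estimate 3. Hence $\Delta(r)\ge\Omega_1-\Omega_0\ge ca^{-3}\Lambda(v)$. ∎

*Proof of Theorem 3.* (a) Fix a long string of twos $v$. Every rational in $I(vb)$ has width at most $\Lambda(vb)$. So Lemma 5 and estimate 3 give (C) with $\delta=3$, $e=[0;v]$ and $e_k=r_{vk}$.

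The necessity proofs of Section 3 now apply unchanged, with $\beta_H$ replaced by the exponent of convergence of $\sum\Delta(r)^\beta$. This exponent lies in $[1/3,1]$.

(b) Let $\mu$ make the digits independent, with probabilities proportional to $a^{-1}\min(1,M/a)$. Then (7) holds, and the digit $a$ has probability at most $1/(a\ln M)$. For large $M$, estimate 3 therefore gives $\mu(I(v))\le\Lambda(v)^{1/3}$ for all $v$.

By Lemma 5 and estimate 3, $\Delta(r_{w2})\asymp\Lambda(w)\asymp\Lambda(w2)$. Hence $E(w2_{k+1})=E(w2_k)+O(1)$ for $k\ge1$, and (18) remains valid. For a free interval with $w_I=vb$ we have

$$\mu(B_I)\le C\mu(I(v))/b\le C\Lambda(vb)^{1/3}\le C2^{-E_I/3}.$$

By Lemma 4(iii), $E_I\le3n+o(n)$ for every free interval of level $n$.

For large $n$, give $r_{(n,1)}$ the deadline $n$. Both its energy and its value of $m$ are $O(\log n)$, so (9) holds. Give every other rational the deadline $\max(\lceil E^2\rceil,\ell_2)$. Since $\sum\Delta(r)\le1$, the series in (5) converges for every $\beta$ and every $p<0$. The due intervals thus contribute exactly $2^{o(n)}$ to $Z_n(\beta)$, the lower bound coming from $r_{(n,1)}$.

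Let $s_j\beta-h_j$ be supporting lines of $F$ at the rational points below $d$, starting at $0$. Then $s_j\ge3$, $0\le h_j\le1$ and $h_1=1$. Assign targets as in Section 3.4, using all these lines. By (18), every selected energy is within $o(n)$ of its target. The free energy of the resulting tree is therefore

$$\min\{0,\ \inf_j(s_j\beta-h_j)\}=F(\beta).\qquad∎$$

## 6. Conclusion

For the model of Kenny and Dixon, the ambiguity in the free energy is now determined exactly. Arbitrary partitions give all admissible functions, and trees give precisely those that also satisfy (6).

The extra inequality comes from the harmonic sequence of mode locked intervals beside a rational. A tree must either select narrow intervals early or postpone many wide ones. Either choice spreads the generalized dimensions, by at least $1/\delta$ in total.

For real critical circle maps the same mechanism forces a spread of at least $1/3$. The ambiguity also persists there: infinitely many free energies occur, and their first zero can lie anywhere in $(0,1/3]$. We have not proved the full converse in that setting. Our argument would need a measure playing the part of length in (1), which the estimates of Section 5 do not provide.
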